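\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\sq}{\mathrm{sq}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\GBR}{\operatorname{GBR}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\KQ}{\mathbf{KQ}}
\newcommand{\KGL}{\mathbf{KGL}}
\newcommand{\bO}{\mathbf{BO}}
\newcommand{\bSO}{\mathbf{BSO}}
\newcommand{\bSpin}{\mathbf{BSpin}}
\newcommand{\map}[1]{\xrightarrow{\ #1\ }}
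\newcommand{\topic}[1]{\medskip\begin{center}{\it #1}\end{center}\smallskip}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{maintheorem}[equation]{Main Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\begin{document}
\title{The Witt group of real threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the kernel and cokernel of the map from the Witt group
of a smooth real variety to its topological Witt group, in dimensions at
most~3, with or without real points. In each dimension $d\ge3$ we show that
the kernel contains all unramified classes of degree~$d$ which vanish at the
real points. It is therefore nonzero for complex projective varieties with
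$p_g>0$. The Hodge-theoretic criterion for an isomorphism, valid for surfaces,
fails in both directions for threefolds.
\end{abstract}
\maketitle

Let $V$ be a smooth variety over $\R$, and $X=V_\tp$ its space of complex
points, on which $G=\Z/2$ acts by conjugation. This paper is about the map
\[ \tau:W(V)\to WR(X) \]
from the Witt group of $V$ to the Witt group of symmetric forms on Real vector
bundles over $X$. Karoubi, Schlichting and Weibel \cite{KSW} proved that
$\tau$ is an isomorphism for curves, and that its kernel and cokernel are
always 2-primary groups of bounded exponent.

For projective surfaces without real points, the main theorem of Karoubi and
Weibel \cite{RGB} is much more precise: $WR(X)$ embeds in the Real graded Brauer
group $\GBR(X)$, and $\tau$ is onto, with a kernel $(\Z/2)^\rho$ which vanishes
exactly when $h^{0,2}=0$. Complex surfaces were also treated by Zibrowius
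\cite{Zib}. The sequel \cite{KW} deals with surfaces having real points, and
Lerbet \cite{Ler} computes twisted Witt groups of real surfaces. For threefolds,
\cite{KW} describes $WR(X)$ when there are no real points, and points out that
$W(V)$ need not be finitely generated. The signature of $W(V)$ is studied in
\cite{BL}.

Our answer involves the following groups. A subscript $0$ indicates the
classes which vanish at every real point of $V$. Set
\begin{gather*}
T=\H^2_G(X,\Z(1))/\Pic(V),\qquad N=\H^4_G(X,\Z(2))_0/CH^2(V),\\
P^d(V)=H^d_\nr(V,\Z/2)_0 .
\end{gather*}
Let $\omega$ generate $H^1(G,\Z/2)$, and for $u\in\H^2_G(X,\Z/2)$ put
\[ \theta(u)=u^2+\omega\,\Sq^1u+\omega^2u. \]
We write $\Theta\subseteq N/2$ for the subgroup represented by the integral
classes whose reduction modulo~2 has the form $\theta(u)$.
Squaring defines a homomorphism $\sq:T/2\to\Theta$.

\begin{maintheorem}\label{main}
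Let $V$ be a smooth connected quasi-projective variety of dimension $d$ over
$\R$ or $\C$, and suppose that $V(\R)$ has $\nu\ge0$ components.

\vspace{3pt}\noindent
1) If $d\le3$, then $WR(X)$ embeds into $\GBR(X)\times\Z^\nu$, and there is an
exact sequence
\[
0\to P^3(V)\to\ker(\tau)\to T/2\map{\sq}\Theta\to\coker(\tau)\to0.
\]
If in addition $V$ is projective, $\tau$ is an isomorphism as soon as it is
injective.

\vspace{3pt}\noindent
2) For every $d\ge3$, the group $P^d(V)$ embeds into $\ker(\tau)$. If $V$ is
projective and defined over $\C$, then $\ker(\tau)$ contains $(\Z/2)^{p_g}$,
where $p_g=h^{0,d}(V)$.

\vspace{3pt}\noindent
3) There is a smooth projective threefold over $\R$ with $h^{0,2}=1$ for which
$\tau$ is an isomorphism, and one over $\C$ for which $\tau$ is not onto.
For each $d\ge3$ there is a smooth projective $V$ with $h^{0,q}=0$ for all
$q\ge2$ for which $\tau$ is not injective. The embedding in Part~1 fails for
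$d=4$.
\end{maintheorem}

The group $T$ is free abelian, and its rank is the number $\rho$ of \cite{RGB}.
For surfaces, $P^3(V)$ and $N$ vanish, so Part~1 reduces to the sequence
$0\to T/2\to W(V)\to WR(X)\to0$. This sequence is said to be split in
\cite{RGB}; Example \ref{quartic} shows that it need not be.

Part~1 combines Theorems \ref{embed} and \ref{five} with Corollary \ref{proj}.
Part~2 combines Theorems \ref{kernel} and \ref{pg}, and Part~3 is the subject of
Section \ref{sec:ex}. Along the way we find the image of the Clifford (or Hasse)
invariant $I_2(V)\to{}_2\!\Br(V)$ of a threefold. It need not be onto, which
answers a question left open in \cite[\S1]{KW}.

Two things are not settled here. For $d\ge4$ we exhibit a subgroup of
$\ker(\tau)$, but do not compute the whole kernel or the cokernel. Also, when $V$
is geometrically connected over $\R$ and $d\ge3$, we do not know whether $p_g>0$
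forces $P^d(V)\ne0$.

\smallskip
The plan is as follows. Section \ref{sec:top} is topological, and classifies Real
bundles and forms in low dimensions. In Section \ref{sec:rel} we take up the
comparison of algebraic and topological hermitian $K$-theory from \cite{KSW}, and
compute the highest homotopy group in which the two differ modulo $2^k$.
That computation gives Part~2 in Section \ref{sec:ker}, and Part~1 in
Section \ref{sec:3}. The examples are in Section \ref{sec:ex}.

\smallskip
{\it Notation:}
$V$ is always smooth, connected and quasi-projective over $\R$, with function
field $F$. A complex variety is viewed as a scheme over $\R$, so that
$X=G\times V(\C)$. We write $\H_G^*$ for Borel cohomology; with finite
coefficients it is the \'etale cohomology of $V$ \cite{Cox}. The Zariski sheaf
associated to $U\mapsto\H^p_G(U_\tp,A)$ is $\cH^p(A)$, and $H^p_\nr(V,A)$ is its
group of sections. A bar denotes reduction modulo~2. A topological class is
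{\it algebraic} if it comes from the Chow group, $K_0(V)$ or $GW(V)$, as
appropriate. We write $I_n(V)$ for the preimage of $I^n(F)$ in $W(V)$, and
$e_n:I^n(F)/I^{n+1}(F)\cong H^n(F,\Z/2)$ for the isomorphism of \cite{OVV}.

Kummer theory shows that $T$ is torsionfree, that $T\otimes\Q/\Z$ is a subgroup of
$\Br(V)$, and that
\[ T/2\ \subseteq\ {}_2\!\Br(V)=\H^2_G(X,\Z/2)/\Pic(V)\ \subseteq\ H^2(F,\Z/2). \]

\section{Real bundles in low dimensions}\label{sec:top}

In this section $\dim(V)\le3$, so that $\dim(X)\le6$ and $\dim(X^G)\le3$.

By \cite[2.2]{KSW}, the Grothendieck--Witt group $GR(X)$ is $KO_G(X)$. The
hyperbolic map $h:KR(X)\to GR(X)$, whose cokernel is $WR(X)$, takes the underlying
$\R$-linear $G$-bundle. The forgetful map $f:GR(X)\to KR(X)$ is complexification.
If $\eps$ is the class of the sign representation, we have
\[ fh(E)=E+E^*,\qquad hf(\xi)=(1+\eps)\xi. \]
Over $X^G$ we may write $\xi=\xi_++\eps\xi_-$, and the signature of $\xi$ is
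$\rank\xi_+-\rank\xi_-$.

We use the Stiefel--Whitney classes $w_i(\xi)\in\H^i_G(X,\Z/2)$ and Kahn's Chern
classes $c_i(E)\in\H^{2i}_G(X,\Z(i))_0$. The classes $w_1$ and $c_1$ classify line
bundles of the two kinds; see \cite{Kahn} and \cite[\S\S3,5]{RGB}. Let $SGR(X)$
consist of the $\xi$ of rank~0 with $w_1=0$, and $SKR(X)$ of the $E$ of rank~0 with
$c_1=0$. In rank~0 the splitting principle gives
\begin{equation}\label{split}
w(hE)=\sum\bar c_i(E)(1+\omega)^{-i},\qquad
w(\eps\xi)=\sum w_i(\xi)(1+\omega)^{-i}.
\end{equation}

\begin{lemma}\label{formulas}
(a) If $E\in KR(X)$ has rank~0, then $hE\in SGR(X)$, and
\[ w_2(hE)=\bar c_1(E),\qquad c_2(fhE)=2c_2(E)-c_1(E)^2. \]
(b) If $\xi\in SGR(X)$, then $f\xi\in SKR(X)$ and $\bar c_2(f\xi)=\theta(w_2\xi)$.
The maps $w_2$ and $c_2f$ are additive on $SGR(X)$.
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{split} and the Whitney formula. In (b), the
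determinant of $\xi$ is trivial, so $c_1(f\xi)=0$. By \eqref{split},
\[ \bar c_2(f\xi)=w_4(\xi+\eps\xi)=w_2^2+\omega w_3+\omega^2w_2, \]
and $w_3=\Sq^1w_2$. Additivity is the Whitney formula again.
\end{proof}

Since $\Sq^1\bar t=\omega\bar t$ for $t\in\H^2_G(X,\Z(1))$, we have
$\theta(\bar t)=\bar t^{\,2}$. Also, products of two such classes vanish at the real
points. Thus $\sq:T/2\to\Theta$ is a well defined homomorphism.

\topic{Obstruction theory}

\noindent
Working first over $X^G$ and then over the free cells, we have the following
principle.

\begin{lemma}\label{lift}
Let $A\to B$ be a $G$-map whose underlying map is 6-connected. A $G$-map $X\to B$
lifts to $A$ up to homotopy, provided that each component of $B^G$ met by $X^G$
receives a 3-connected map from a component of $A^G$. \qed
\end{lemma}

Let $K_G(A,n)$ be the $G$-space representing $\H^n_G(-,A)$. Its fixed points have
$\pi_i=H^{n-i}(G,A)$. Let $BSU$ be the fiber of $c_1:BU\to K_G(\Z(1),2)$; its fixed
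point space is $BSO$.

\begin{proposition}\label{chern}
(a) The map $c_2:SKR(X)\to\H^4_G(X,\Z(2))_0$ is onto.

\noindent
(b) An element $E$ of $KR(X)$ is algebraic if and only if $c_1(E)$ and $c_2(E)$ are
algebraic. Consequently there is an extension
\[ 0\to N\to KR(X)/K_0(V)\to T\to0. \]
\end{proposition}

\begin{proof}
The map $c_2:BSU\to K_G(\Z(2),4)$ is 6-connected. The fixed points of the target have
$\pi_1=\pi_3=0$ and $\pi_2=\Z/2$. If $\zeta$ generates $\widetilde{KO}(S^2)$ then
$\bar c_2(f\zeta)=\omega^2w_2(\zeta)\ne0$, by Lemma \ref{formulas}. Hence $BSO$ maps to
the base component by an isomorphism on $\pi_i$ for $i\le3$. Now Lemma \ref{lift}
gives (a).

Suppose that $c_1(E)$ and $c_2(E)$ are algebraic. We subtract line bundles from $E$,
and then classes $[\cO_Z]$ with $Z$ of codimension~2, which have $c_1=0$ and
$c_2=-[Z]$. This reduces us to the case where $E\in SKR(X)$ and $c_2(E)=0$.
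Then $E$ lifts to the fiber of $c_2$, which is 5-connected and has 2-connected
fixed points. The only obstructions to a null-homotopy lie in $H^3(X^G)$ and
$H^6(X/G,X^G)$, with local coefficients.

Both groups vanish once we remove from $V$ a non-real closed point, and a point in
each component of $V(\R)$. So $E$ comes from the $KR$-group with supports in these
points. By the Thom isomorphism \cite{At}, that group is generated by their Koszul
classes, which are algebraic. The converse is clear, and the extension follows.
\end{proof}

When $\dim(V)\le2$, removing the same points kills $H^2(X^G,\Z/2)$ and
$H^4(X/G,X^G)$, and therefore kills $\H^4_G(X,\Z(2))_0$. That group is thus generated
by classes of points, and $N=0$.

Let $\bO$ be the $G$-space representing classes of rank~0 in $KO_G$. Its fixed point
space is $\Z\times BO\times BO$. Let $\bSO$ be the fiber of
$w_1:\bO\to K_G(\Z/2,1)$, and $\bSpin$ the fiber of $w_2:\bSO\to K_G(\Z/2,2)$.
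Write $\mu$ and $\zeta$ for the generators of $\widetilde{KO}(S^1)$ and
$\widetilde{KO}(S^2)$, and put $a=w_1(\mu)$, $b=w_2(\zeta)$. The homotopy sequence of
$w_1$ and \eqref{split} give $\pi_3(\bSO^G)=0$, and the following table of generators.
\begin{equation}\label{table}
\begin{array}{c|c|l}
i&\pi_i(\bSO^G)&\text{elements and their classes}\\ \hline
0&\Z&2(\eps-1):\ w_2=\omega^2;\quad 4(\eps-1):\ w_2=0,\ w_4=\omega^4\\
1&\Z/2&(1+\eps)\mu:\ w_2=a\omega\\
2&(\Z/2)^2&\zeta:\ w_2=b;\quad(1+\eps)\zeta:\ w_2=0,\ w_4=b\omega^2
\end{array}
\end{equation}
It follows that $\pi_0(\bSpin^G)=\Z$ is detected by the signature, that
$\pi_1$ and $\pi_3$ of $\bSpin^G$ vanish, and that $\pi_2(\bSpin^G)=\Z/2$ is generated
by $(1+\eps)\zeta$.

The next result is an equivariant form of an argument of Lannes, given in
\cite[\S5]{RGB}.

\begin{proposition}\label{pairs}
Let $u\in\H^2_G(X,\Z/2)$ and $n\in\H^4_G(X,\Z(2))$. There is a $\xi\in SGR(X)$ with
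$w_2(\xi)=u$ and $c_2(f\xi)=n$ if and only if $\bar n=\theta(u)$.
\end{proposition}

\begin{proof}
The condition is necessary by Lemma \ref{formulas}. Let $\Pi_0$ be the Postnikov
section of $BSO$ with $\pi_2=\Z/2$ and $\pi_4=\Z$; its $k$-invariant is $\beta\,\Sq^2$,
where $\beta$ is the integral Bockstein. Put $\Pi=\mathrm{Map}(EG,\Pi_0)$.
The Borel construction gives an $H$-map $\bSO\to\Pi$, whose underlying map is
8-connected. The classes $w_2$, $w_4$ and $c_2f$ factor through $\Pi$.

The group $\pi_i(\Pi^G)$ is built from subquotients of $H^{2-i}(G,\Z/2)$ and
$H^{4-i}(G,\Z)$. So its order is at most $4,2,4,1$ for $i=0,1,2,3$. By \eqref{table},
$\bSO^G\to\Pi^G$ is onto on $\pi_0$ and bijective on $\pi_1,\pi_2,\pi_3$. By Lemma
\ref{lift}, every $G$-map $X\to\Pi$ comes from $SGR(X)$.

Now $\theta(u)-u^2=\Sq^1(\omega u)$, so $\beta(u^2)=\beta(\bar n)=0$. Hence $u$ lifts to
$\Pi$, and $u=w_2(\xi)$ for some $\xi$. By Lemma \ref{formulas}, $n-c_2(f\xi)=2m$ for
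some $m$. On the fiber $K_G(\Z,4)$ of $\Pi\to K_G(\Z/2,2)$, the class $c_2f$ is $\pm2$
times the fundamental class, because $p_1=\pm2$ on a generator of $\pi_4(BSO)$. So there
is a $\xi'$ with $w_2(\xi')=0$ and $c_2(f\xi')=2m$, and $\xi+\xi'$ is the required element.
\end{proof}

\begin{theorem}\label{embed}
If $\dim(V)\le3$, the Clifford algebra and the signature define an injection
$WR(X)\to\GBR(X)\times\Z^\nu$.
\end{theorem}

\begin{proof}
By \cite[\S\S3,5]{RGB}, an element with trivial class in $\GBR(X)$ is represented by a
$\xi\in SGR(X)$ such that $w_2(\xi)$ has zero Bockstein in $\H^3_G(X,\Z(1))$. Thus
$w_2(\xi)=\bar c_1(L)$ for a Real line bundle $L$. Subtracting $h(L-1)$, we may assume
that $\xi$ lifts to $\bSpin$. If the signature vanishes, $X^G$ maps to the base
component of $\bSpin^G$.

By Lemma \ref{formulas}, $h$ lifts to a $G$-map $BSU\to\bSpin$. The underlying map is
6-connected. On fixed points it sends $\zeta$ to $(1+\eps)\zeta$, so it is 3-connected
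onto the base component. By Lemma \ref{lift}, $\xi$ is hyperbolic.
\end{proof}

\section{The relative theory}\label{sec:rel}

We shall use the equivariant Betti realization of motivic spectra over $\R$. It takes
motivic cohomology to Bredon cohomology with constant coefficients \cite[4.17]{HO}. It
takes the Wood sequence $\Sigma^{1,1}\KQ\map{\eta}\KQ\to\KGL$ to the corresponding
sequence for $KO_G$ and $KR$ \cite[2.26]{Kong}, and induces the usual comparison maps.

For a motivic spectrum $\mathbf E$ and a smooth scheme $U$, let $\mathbf E^\rel(U)$ be the
cofiber of the map from $\mathbf E(U)$ to the spectrum of $G$-maps from $U_\tp$ to the
realization of $\mathbf E$. Realization has a right adjoint, so $\mathbf E^\rel$ is again
a motivic spectrum, depending exactly on $\mathbf E$. In particular it has Zariski
descent, and transfers for $U_\C\to U$.

Put $Q=\KGL^\rel$. The three theories attached to $\Sigma^{2n,n}\KQ$ form a cofiber
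sequence
\[ GW^{[n]}(V)\to GR^{[n]}(X)\to R^{[n]}(V), \]
and the Wood sequence yields cofiber sequences
\begin{equation}\label{bott}
R^{[n]}\map{f}Q\map{h}R^{[n+1]}\map{\eta}\Sigma R^{[n]},
\end{equation}
with analogues for $GW$ and $GR$. Let $\psi$ be the duality involution of $\KGL$. On
the theory with shift $n$ we have $(-1)^n\psi f=f$ and $fh=1+(-1)^n\psi$; see
\cite{Schl} and \cite[\S3]{RO}.

For $m<0$, $GW^{[n]}_m(V)$ is Balmer's Witt group $W^{n-m}(V)$, and $\eta$ is an
isomorphism on these groups \cite[\S6]{Schl}. Since $\eta$ embeds $WR(X)$ into
$GR^{[-1]}_{-1}(X)$, we have
\begin{equation}\label{kertau}
\ker(\tau)=\ker\bigl(GW^{[-1]}_{-1}(V)\to GR^{[-1]}_{-1}(X)\bigr).
\end{equation}

We need two facts about the inclusion $\iota$ of $V(\R)$ in the Zariski site of $V$. The
higher direct images $R^i\iota_*$ vanish \cite[\S19]{Sche}. Moreover, evaluation at real
points is an isomorphism
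\begin{equation}\label{ev}
\cH^p(A)\map{\cong}\iota_*H^p(G,A)\qquad\text{for }p>\dim(V);
\end{equation}
see \cite{CTP} and \cite[\S2]{BWi}. In particular $P^d(V)=0$ if $\dim(V)<d$.

The vanishing assertions in the next two results are known; see \cite{KW03} and
\cite{KSW}. What matters for us is the first group which does not vanish.

\begin{proposition}\label{topK}
Let $d\ge3$ and $\dim(V)\le d$. Then $\pi_m(Q/2^k)(V)=0$ for $m\ge d-1$, and
\[ \pi_{d-2}(Q/2^k)(V)\cong H^d_\nr(V,\Z/2^k(d-1))_0. \]
The involution $\psi$ acts on this group by $(-1)^{d-1}$. The isomorphism commutes with
pullbacks between such varieties, and with the transfer for $V_\C\to V$.
\end{proposition}

\begin{proof}
Write $A=\Z/2^k$. The slices of $\KGL$ are $\Sigma^{2q,q}H\Z$, and $\psi$ acts on the
$q$th slice by $(-1)^q$. They give an exhaustive filtration of $Q/2^k$ with layers
$D_q[2q]$. Here $D_q$ is the cone of the map from motivic cochains of weight $q$ to
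the Bredon cochains $B_q$ of weight $q$, both with coefficients $A$. The $q$th stage of
the slice tower is $\Sigma^{2q,q}$ of a very effective spectrum, so the connectivity of
the $q$th stage of our filtration tends to infinity with $q$.

If $q<0$ there are no motivic cochains, and the layer has no homotopy above degree $q$.
If $q\ge0$, the cell structure of the one-point compactification of $\R(1)^q$ gives a
triangle
\[
B_q(U)\to R\Gamma_G(U_\tp,A(q))\to R\Gamma\bigl(U(\R),\tau_{>q}R\Gamma(G,A(q))\bigr),
\]
where $\tau_{>q}$ denotes truncation. The map from motivic cochains to the middle term is
the \'etale cycle map (cf.\ \cite{HVO}). By Voevodsky's theorem \cite{Voe}, it identifies
the motivic complex with the Zariski truncation $\tau_{\le q}$ of the middle term. The
cohomology sheaves of the third term are the $\iota_*H^p(G,A(q))$ with $p>q$, since
$R^i\iota_*=0$ for $i>0$.

Thus $D_q$ is the fiber of a map between two complexes of Zariski sheaves in degrees
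$>q$, and this map induces evaluation at real points on cohomology sheaves. By
\eqref{ev}, $D_q=0$ for $q\ge d$. For all $q\ge0$, $D_q$ lives in degrees $\ge q+1$, and
its lowest cohomology sheaf is $\cH^{q+1}(A(q))_0$. By descent, the $q$th layer has no
homotopy above degree $q-1$, where it is $H^{q+1}_\nr(V,A(q))_0$.

Hence only the layer $q=d-1$ contributes in degrees $\ge d-2$. The identification is
made by maps of motivic spectra, so it has the stated naturality.
\end{proof}

\begin{theorem}\label{topGW}
Let $d\ge3$ and $\dim(V)\le d$. For all $n$, $\pi_m(R^{[n]}/2^k)(V)=0$ when $m\ge d-1$,
and the map
\[ f:\pi_{d-2}(R^{[n]}/2^k)(V)\to H^d_\nr(V,\Z/2^k(d-1))_0 \]
is injective. It is bijective if $k=1$. Its image is killed by~2 if $n\equiv d\pmod2$.
\end{theorem}

\begin{proof}
The spectrum $\KQ/2$ is $\eta$-complete, by the solution of the homotopy limit problem
\cite{BKSO,RSO}. So is $KO_G/2$: by the Atiyah--Segal theorem it is the spectrum of maps
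from $EG$ to $KO/2$, and $\eta^3=0$ in $\pi_*KO$. Therefore the homotopy limit of the
tower $\Sigma^{-i}R^{[n+i]}(V)/2$ is trivial. By \eqref{bott} and Proposition \ref{topK},
this tower is constant on $\pi_m$ for $m\ge d-1$. So these groups vanish, and the same
holds modulo $2^k$ by induction on $k$.

The injectivity of $f$ now follows from \eqref{bott}. Its image is fixed by
$(-1)^n\psi=(-1)^{n+d-1}$, which gives the last assertion. If $k=1$ then $fh=1\pm\psi$
is zero on $\pi_{d-2}$. As $f$ is injective, $h=0$ there, and so $f$ is onto by
\eqref{bott}.
\end{proof}

\section{Unramified classes in the kernel}\label{sec:ker}

In this section $V$ has any dimension $d\ge3$. Using Theorem \ref{topGW}, we define
$j:P^d(V)\to W(V)$ to be the composition
\begin{multline*}
P^d(V)\cong\pi_{d-2}(R^{[d-4]}/2)(V)\to\pi_{d-3}R^{[d-4]}(V)\\
\map{\partial}GW^{[d-4]}_{d-4}(V)\map{\eta^{d-3}}GW^{[-1]}_{-1}(V)=W(V),
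\end{multline*}
in which the first arrow is the Bockstein. It commutes with pullbacks and with the
transfer for $V_\C\to V$.

\begin{theorem}\label{kernel}
For each $s\in P^d(V)$, the element $j(s)$ lies in $I_d(V)\cap\ker(\tau)$, and
$e_d(j(s))=s$ in $H^d(F,\Z/2)$. In particular, $j$ embeds $P^d(V)$ into $\ker(\tau)$.
\end{theorem}

\begin{proof}
The image of $\partial$ vanishes in $GR^{[d-4]}_{d-4}(X)$, so $\tau j=0$ by \eqref{kertau}.

We first compute $j$ for the complex torus $\mathbb T=\mathbb G_{m,\C}^d$, with coordinates
$z_1,\dots,z_d$. Each theory splits off a top summand, made of the classes vanishing on
all the subtori $z_i=1$. For $R^{[n]}$ this summand is $\Sigma^dR^{[n-d]}(\C)$, and
similarly for $GW^{[n]}$. On top summands, $j$ is the composition
\[
\pi_{-2}(R^{[-4]}/2)(\C)\to\pi_{-3}R^{[-4]}(\C)\map{\partial}GW^{[-4]}_{-4}(\C)=\Z/2,
\]
followed by isomorphisms $\eta$. The topological group $GR^{[-4]}_m$ of $\Spec(\C)$ is
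$\pi_{m+8}KO$, which is $0$ for $m=-3$ and $\Z$ for $m=-4$. So $\partial$ is bijective
here, and hence the Bockstein is onto.

Now $P^d(\mathbb T)=\Z/2$ is generated by the symbol $(z_1,\dots,z_d)$, and the top summand
of $W(\mathbb T)$ is generated by the Pfister form
$\langle\!\langle z_1,\dots,z_d\rangle\!\rangle$. Thus $j$ takes the symbol to the Pfister
form. By naturality, the same is true of any $d$ units on a $d$-dimensional complex variety.

In general, $\omega s=0$ in $H^{d+1}(F,\Z/2)$ by \eqref{ev}, because $s$ vanishes at the
real points. So $s$ is the corestriction of a class $s'$ in $H^d(F\otimes_\R\C,\Z/2)$. By
\cite{Voe}, $s'$ is a sum of symbols. We may shrink $V$, since $P^d(V)$ injects into
$H^d(F,\Z/2)$, and assume that the entries of these symbols are units on $V_\C$. Then $j(s)$
is the transfer of $j(s')$, which is the corresponding sum of Pfister forms. The transfer
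preserves $I^d$ and corresponds to corestriction under $e_d$, so $e_d(j(s))=s$.
\end{proof}

\topic{The geometric genus}

\noindent
A class of nonzero Hodge type $(d,0)$ survives rationally at the generic point, but it
could a priori become infinitely 2-divisible there. We rule this out for enough classes by
$2$-adic Hodge theory. The idea of detecting generic classes by differential forms at a
$p$-adic place is due to Bloch and Esnault \cite{BE}; see also Farb, Kisin and Wolfson
\cite{FKW}. As we need $p=2$ and cannot assume good reduction, we give a proof.

\begin{theorem}\label{pg}
If $V$ is a smooth projective complex variety of dimension $d$, then $H^d_\nr(V,\Z/2)$ has
dimension at least $p_g=h^{0,d}(V)$.
\end{theorem}

\begin{proof}
Choose a field isomorphism of $\C$ with $C=\C_2$, and ignore Tate twists. Put
$\Lambda=H^d_{\mathrm{et}}(V,\Z_2)$. We use two facts about pro-\'etale cohomology, from
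\cite[\S\S4,5]{Sch1}, \cite[3.20, 3.23]{Sch2} and \cite[\S8, 13.3]{BMS}.

(i) For smooth rigid spaces $U$ over $C$ there are natural maps
$H^d(U,\widehat\cO)\to H^0(U,\Omega^d)$. The resulting Hodge--Tate map
$\mathrm{HT}:\Lambda\otimes C\to H^0(V,\Omega^d)$ is onto.

(ii) Let $A$ be the completion of an \'etale $\cO_C[z_1^{\pm1},\dots,z_d^{\pm1}]$-algebra, and
$U$ its generic fiber. The map in (i) sends $H^d(U,\widehat\cO^+)$ into
$cA\cdot d\log z_1\wedge\dots\wedge d\log z_d$, for a constant $c\in C^\times$ independent
of $A$.

Let $\Lambda_k$ be the kernel of $\Lambda\to H^d_\nr(V,\Z/2^k)$, and
$\Lambda_\infty=\bigcap\Lambda_k$. We claim that HT vanishes on $\Lambda_\infty$. Inside a
small polydisc in $V^{\mathrm{an}}$, fix an open affinoid torus $U_0$, with ring
$A_0=\cO_C\langle z_1^{\pm1},\dots,z_d^{\pm1}\rangle$. A class $t\in\Lambda_k$ vanishes
modulo $2^k$ on a nonempty Zariski open set of $V$. This set contains the affinoid
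$U_g=\{|g|=1\}\subseteq U_0$, for some $g\in A_0$ of Gauss norm~1. So the image of $t$ in
$H^d(U_g,\widehat\cO^+)$ is divisible by $2^k$.

The map $A_0\to A_0\langle1/g\rangle$ is an isometry. By (ii), the restriction of
$\mathrm{HT}(t)$ to $U_0$ has Gauss norm at most $|2^kc|$. If $t\in\Lambda_\infty$, this form
therefore vanishes on $U_0$, and hence on $V$. This proves the claim.

By (i), $\Lambda/\Lambda_\infty$ has rank at least $p_g$. By compactness,
$\Lambda_k\subseteq2\Lambda+\Lambda_\infty$ for large $k$. For such $k$, the finite subgroup
$\Lambda/\Lambda_k$ of $H^d_\nr(V,\Z/2^k)$ needs at least $p_g$ generators, so it contains
$(\Z/2)^{p_g}$. Finally, $\cH^d(\Z/2)$ is the 2-torsion subsheaf of $\cH^d(\Z/2^k)$, by
\cite{Voe}.
\end{proof}

\section{$W$ versus $WR$ for threefolds}\label{sec:3}

We now return to $\dim(V)\le3$, and apply Section \ref{sec:rel} with $d=3$. The key point is
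that the underlying bundle is the only obstruction to making a form algebraic.

\begin{theorem}\label{oka}
Let $\xi\in GR(X)$. If $f\xi\in KR(X)$ is algebraic, then some odd multiple of $\xi$ is
algebraic.
\end{theorem}

\begin{proof}
Put $D=\pi_1R^{[1]}(V)$. By Theorem \ref{topGW}, $\pi_2(R^{[1]}/2)=0$, so $D$ has no
2-torsion. The same theorem shows that $\pi_1(R^{[1]}/4)$ is killed by~2, and this group
contains $D/4$. Hence $2D=4D$, and so $D=2D$.

Put $A=\pi_0R^{[0]}(V)$. There is an exact sequence
\[ 0\to GR(X)/GW(V)\to A\to W^1(V). \]
By \eqref{bott}, the class of $\xi$ in $A$ lies in the 2-divisible subgroup $\eta D$.

By \cite{BW}, $W^1(V)$ is $H^1$ of the Witt sheaf $\mathbf W$. Multiplication by 16 on
$\mathbf W$ factors through the subsheaf $\mathbf I^4$, which is $\iota_*\Z$ by \cite{Jac}.
Therefore $16W^1(V)$ is finitely generated. Since $GR(X)$ is finitely generated, so is $16A$.
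Thus $\eta D=16\,\eta D$ is finitely generated and 2-divisible, which makes it a finite group
of odd order.
\end{proof}

For $\xi\in SGR(X)$, let $\gamma(\xi)$ be the class of $c_2(f\xi)$ in $N$. This is a
homomorphism, vanishing on algebraic elements. Proposition \ref{chern}(b) and Theorem
\ref{oka} show that
\begin{equation}\label{gamma}
\gamma(\xi)=0\quad\Longrightarrow\quad\text{an odd multiple of $\xi$ is algebraic.}
\end{equation}
We also recall from \cite[\S5]{RGB} that $I_2(V)$ consists of the classes of those
$q\in GW(V)$ whose realization $q_\tp$ is in $SGR(X)$. The Clifford invariant $e_2(q)$ is then
the image of $w_2(q_\tp)$ in ${}_2\!\Br(V)$.

\begin{theorem}\label{five}
If $\dim(V)\le3$, there is an exact sequence
\[
0\to P^3(V)\map{j}\ker(\tau)\map{e_2}T/2\map{\sq}\Theta\to\coker(\tau)\to0.
\]
\end{theorem}

\begin{proof}
An element of $\ker(\tau)$ has even rank, so it is represented by a $q\in GW(V)$ of rank~0.
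Then $q_\tp=hE$ with $E$ of rank~0. Put $t=c_1(E)$. By Lemma \ref{formulas}, $q_\tp\in SGR(X)$
and $e_2(q)$ is the class of $t$ in $T/2$. Moreover
\[ 0=\gamma(q_\tp)=2c_2(E)-t^2\quad\text{in }N, \]
so $\sq(t)=0$.

Conversely, suppose that $t^2=2n$ in $N$. By Proposition \ref{chern}(a) there is an $E$ of
rank~0 with $c_1(E)=t$ and $c_2(E)=n$. Then $\gamma(hE)=0$, so by \eqref{gamma} an odd multiple
of $hE$ has the form $q_\tp$. The class of $q$ is in $\ker(\tau)$, and $e_2(q)=t$. This proves
exactness at $T/2$.

By Theorem \ref{kernel}, $j$ is injective and $e_2j=0$. Suppose that $w\in\ker(\tau)$ has
$e_2(w)=0$. Then $w\in I_3(V)$, and $w$ has signature~0, so $s=e_3(w)$ lies in $P^3(V)$. The
element $w-j(s)$ lies in $I_4(V)$ and has signature~0. It vanishes, because the signature is
injective on $I^4(F)$, and $W(V)$ injects into $W(F)$ in dimensions $\le3$ \cite{BW}. This
proves exactness at $\ker(\tau)$.

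Every value of the rank and of $w_1$ is taken by an algebraic element. Hence $\coker(\tau)$ is
the quotient of $SGR(X)$ by its algebraic elements and by the $hE$ with $E$ of rank~0. By
Proposition \ref{pairs}, $\gamma$ induces a surjection $SGR(X)\to\Theta$. By Lemma
\ref{formulas}(a), it induces a surjection
\[ \coker(\tau)\to\Theta/\sq(T/2). \]
If $\xi$ is in the kernel, then $\gamma(\xi)=2n-t^2$ for some $n$ and $t$. Choosing $E$ as
above, we have $\gamma(\xi-hE)=0$. By \eqref{gamma}, $\xi$ has odd order in $\coker(\tau)$. As
this is a 2-group \cite{KSW}, the surjection is an isomorphism.
\end{proof}

\begin{corollary}\label{cliff}
Let $\dim(V)\le3$, and let $\alpha\in{}_2\!\Br(V)$ be the image of $u\in\H^2_G(X,\Z/2)$. Then
$\alpha$ is the Clifford invariant of an element of $I_2(V)$ if and only if $\theta(u)$ is
algebraic.
\end{corollary}

\begin{proof}
If $w_2(q_\tp)=u+\bar\ell$ with $\ell$ a divisor class, then
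$\theta(u)=\bar c_2(fq_\tp)+\bar\ell^{\,2}$ is algebraic. Conversely, if $\theta(u)=\bar n$ with
$n$ algebraic, apply Proposition \ref{pairs} to $(u,n)$, and then \eqref{gamma}.
\end{proof}

Steenrod squares occur in a similar role in the work of Totaro \cite{Tot} and Asok--Fasel
\cite{AF} on the Pardon spectral sequence. Kresch \cite{Kr} obstructs the existence of
quaternion algebras by the non-algebraicity of a class of degree~4.

\topic{Projective threefolds}

\noindent
We have $\pi_0Q(V)=KR(X)/K_0(V)$, and the torsion in this group is that of $N$, by Proposition
\ref{chern}(b). So Proposition \ref{topK} gives an exact sequence
\begin{equation}\label{ctv}
0\to\pi_1Q(V)/2\to P^3(V)\to{}_2N\to0.
\end{equation}
This is a form of the relation between unramified $H^3$ and cycles of codimension~2, due to
Colliot-Th\'el\`ene and Voisin \cite{CTV} and, over $\R$, to Benoist and Wittenberg
\cite[\S5]{BWi}.

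\begin{corollary}\label{proj}
If $V$ is projective and $\dim(V)\le3$, the following are equivalent:
(a) $\tau$ is an isomorphism; (b) $\tau$ is injective;
(c) $P^3(V)=0$ and $\sq:T/2\to N/2$ is injective.
\end{corollary}

\begin{proof}
By Theorem \ref{five}, it suffices to show that (c) forces $\sq$ to be onto $N/2$. Since $N=0$
in lower dimensions, we may assume that $\dim(V)=3$. By the hard Lefschetz theorem, a real ample
class induces an isomorphism $\H^2_G(X,\Q(1))\cong\H^4_G(X,\Q(2))$ which matches the Hodge
classes. By the Lefschetz $(1,1)$-theorem, it also matches the algebraic classes. So $T$ and $N$
have the same rank.

If $P^3(V)=0$, then $N$ has no 2-torsion by \eqref{ctv}. Hence $T/2$ and $N/2$ have the same
order, and an injection between them is onto.
\end{proof}

When $h^{0,2}=0$, we have $T=0$. The group $N$ is then finite, and it measures the failure of
the real integral Hodge conjecture for 1-cycles, as formulated in \cite{BWi}.

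\begin{corollary}\label{uniruled}
Let $V$ be a projective threefold with $h^{0,2}=0$, such that $CH_0(V_\C)$ is supported on a
surface. Then $\ker(\tau)\cong{}_2N$, and $\tau$ is an isomorphism if and only if $N$ has odd
order. In particular, $\tau$ is an isomorphism for uniruled complex threefolds with $h^{0,2}=0$.
\end{corollary}

\begin{proof}
By \cite[3.3]{CTV} and a transfer argument, a single nonzero integer kills all the groups
$H^3_\nr(V,\Z/2^k(2))$. By Proposition \ref{topK}, these groups contain $\pi_1Q(V)/2^k$, and
$\pi_1Q(V)$ has no 2-torsion. Hence $\pi_1Q(V)$ is 2-divisible, and $P^3(V)\cong{}_2N$ by
\eqref{ctv}. Now apply Theorem \ref{five} and Corollary \ref{proj}. For the last assertion,
$N=0$ by Voisin's theorem \cite{Voi}.
\end{proof}

\section{Examples}\label{sec:ex}

Our two main examples are built from conic bundles. We write $T(S)$ for the group $T$ attached
to a variety $S$.

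\begin{lemma}\label{conic}
Let $S$ be a smooth projective surface over $\R$ or $\C$, and $t_0\in T(S)$ a class not divisible
by~2. Let $\pi:V\to S$ be a smooth conic bundle with Brauer class $t_0/2$. Then $\pi^*t_0=2t$ in
$T(V)$, for a class $t$ such that $\pi_*(t^2)=t_0$ in $T(S)/2$.
\end{lemma}

\begin{proof}
Lift $t_0$ to $\H^2_G(S_\tp,\Z(1))$. The Brauer class dies on $V$, so $\pi^*t_0=2t+\lambda$ with
$\lambda$ algebraic. It is nonzero on $S$, so $\Pic(V)$ is generated by $\Pic(S)$ and the relative
canonical class $K_\pi$. Write $\lambda=\pi^*\ell+kK_\pi$.

The fibers of $\pi$ are simply connected, so $\pi^*$ is injective on $\H^2_G(-,\Z/2)$. If $k$ were
even, we would get $\bar t_0=\bar\ell$, contrary to hypothesis. So $k$ is odd. Applying $\pi_*$ to
$4t^2=(\pi^*t_0-\lambda)^2$ gives $4\pi_*(t^2)=4kt_0$ in $T(S)$, and $T(S)$ is torsionfree.
\end{proof}

Let $E$ be a real elliptic curve with two real components, and without complex multiplication.
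As a $G$-space, $E_\tp$ is the product of a circle with trivial action and a circle with a
reflection. These give classes $x\in\H^1_G(E_\tp,\Z)$ and $y\in\H^1_G(E_\tp,\Z(1))$.

Put $S=E\times E$. Modulo torsion, $\H^2_G(S_\tp,\Z(1))$ has the four classes $x_iy_j$ as a basis.
The two fibers and the diagonal have classes $x_1y_1$, $x_2y_2$ and $(x_1-x_2)(y_1-y_2)$, up to
sign, and they generate the N\'eron--Severi group of $S_\C$. Hence $T(S)\cong\Z$ is generated by
$t_0=x_1y_2$, and $t_0$ is not divisible by~2 in $T(S_\C)$ either.

The pair $(\bar x_1,\bar y_2)$ defines a $(\Z/2)^2$-torsor on $S$. Through the standard embedding
of $(\Z/2)^2$ in $PGL_2$, it gives a smooth conic bundle $\pi:V_0\to S$ with Brauer class
$\bar x_1\bar y_2=t_0/2$.

\begin{theorem}\label{iso}
The real threefold $V_0$ has $h^{0,2}=1$, and $\tau$ is an isomorphism for $V_0$. The Clifford
invariant $I_2(V_0)\to{}_2\!\Br(V_0)$ is not onto.
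\end{theorem}

\begin{proof}
We have $h^{0,2}(V_0)=h^{0,2}(S)=1$, and $T(V_0)$ has the same rank as $T(S)$, namely~1. The class
$t$ of Lemma \ref{conic} has $t^2$ non-algebraic modulo~2, since $\pi_*$ preserves algebraic
classes. So $\sq$ is injective on $T(V_0)/2=\Z/2$, and $t/2$ is not a Clifford invariant, by
Corollary \ref{cliff}. By Corollary \ref{proj}, it remains to see that $P^3(V_0)=0$.

Let $k=\R(S)$, so that $F=\R(V_0)$ is the function field of a conic over $k$. By a theorem of
Suslin, every class in $H^3(F,\Q/\Z(2))$ which is unramified over $k$ comes from
$H^3(k,\Q/\Z(2))$; see \cite[Thm.\,5]{KRS}. The latter group is killed by~2, as $k(\sqrt{-1})$ has
cohomological dimension~2. By the Merkurjev--Suslin theorem, $H^3(-,\Z/2)$ is the 2-torsion of
$H^3(-,\Q/\Z(2))$ for both fields. So each $s\in P^3(V_0)$ is $\pi^*s'$ for some $s'\in H^3(k,\Z/2)$.

Since $H^2(G,\Z(1))=0$, the Brauer class $t_0/2$ vanishes at all real points of $S$. Thus
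$V_0(\R)\to S(\R)$ is onto. It follows that $s'$ vanishes at all real points where it is defined,
and $s'=0$ by \eqref{ev}.
\end{proof}

\begin{theorem}\label{notonto}
There is a smooth projective complex threefold $Y$ for which $\tau$ is not onto.
\end{theorem}

\begin{proof}
We work over $\C$, with ordinary cohomology, and write $S$ and $V_0$ for the complexifications of
the varieties above. Here $\theta(u)=u^2$. By Theorem \ref{five}, it suffices to find $Y$ and
$u_Y\in H^2(Y,\Z/2)$ such that:
\begin{enumerate}
\item[(a)] $u_Y^2$ is not algebraic;
\item[(b)] $u_Y^2$ is the reduction of an integral class;
\item[(c)] the square of each class in $H^2(Y,\Z)$ is algebraic modulo~2.
\end{enumerate}

Let $B$ be a Godeaux--Serre surface with $\pi_1(B)=\Z/4$. Then $H^3(B,\Z)\cong\Z/4$, and a
generator lifts to a class $\beta_B\in\Br(B)$ of order~4. Put $\beta=t_0/4+\beta_B$ in
$\Br(S\times B)$. Let $M\to S\times B$ be the Severi--Brauer scheme of the tensor product of the
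quaternion algebra of $V_0$ with an Azumaya algebra representing $2\beta_B$. Its class is $2\beta$.
By the Segre embedding, $M$ contains a copy of $V_0$, lying over $S\times\{b\}$ for a point $b$.

On $M$, the class $\beta$ is killed by~2, so it lifts to a class $u\in H^2(M,\Z/2)$. On $V_0$ we
have $\beta=\pi^*t_0/4=t/2$. Changing $t$ by a divisor class, we may assume that $u|_{V_0}=\bar t$.

The class $2\beta$ has order~2, and its image in $H^3(S\times B,\Z)$ is nonzero. Therefore every
class in $H^2(M,\Z)$ has even degree on the fibers, and some divisor class has degree~2. Since
$b_1(B)=0$, the group $H^2(M,\Z)$ is generated by $H^2(S,\Z)$, $H^2(B,\Z)$ and divisor classes.

Let $\widetilde M$ be the blow-up of $M$ along $V_0$, with exceptional divisor $Z$. If $H$ is ample
on $M$ and $m$ is large, $2mH-Z$ is very ample on $\widetilde M$. Let $Y$ be a smooth threefold cut
out by general members of this linear system. Let $g:Y\to M$ and $p:M\to S$ be the projections, and
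put $u_Y=g^*u$. Then
\[ g_*[Y]\equiv[V_0]\pmod2, \]
and the Lefschetz hyperplane theorem gives
\[ H^2(Y,\Z)=H^2(M,\Z)\oplus\Z\cdot Z,\qquad H_1(Y,\Z)=H_1(M,\Z). \]

Squaring is additive modulo~2, and every class of degree~4 on a surface is algebraic. So the
description of $H^2(Y,\Z)$ gives (c). By the projection formula and Lemma \ref{conic},
$(pg)_*(u_Y^2)=\pi_*(\bar t^{\,2})$ differs from $\bar t_0$ by an algebraic class. This gives (a).
Finally, the Bockstein of $u_Y^2$ lies in $H^5(Y,\Z)\cong H_1(M,\Z)$. There it is the Bockstein of
$u^2\cap[V_0]$, which is the reduction of the integral class $t^2\cap[V_0]$. So it vanishes, giving
(b).
\end{proof}

\begin{example}\label{enriques}
Let $V$ be the product of a complex Enriques surface and a very general elliptic curve, so that
$h^{0,2}=h^{0,3}=0$. The K\"unneth formula shows that $2N=0$, and Benoist and Ottem \cite{BO} proved
that $N\ne0$. By \eqref{ctv} and Theorem \ref{kernel}, $\tau$ is not injective. For $d\ge3$, the
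variety $V\times\bP^{d-3}$ has $h^{0,q}=0$ for all $q\ge2$. It retracts onto $V$, so $\tau$ is not
injective for it either.
\end{example}

\begin{example}\label{four}
Let $V=(\bP^1_\C)^4$. By \cite[\S2]{RGB}, $\GBR(X)=\Z/2$ is detected by the rank. The top cell of
$V(\C)$ splits off stably, and contributes to $WR(X)$ the cokernel $\Z/2$ of
$\widetilde{KU}(S^8)\to\widetilde{KO}(S^8)$. So Theorem \ref{embed} fails in dimension~4.
\end{example}

\begin{example}\label{quartic}
Let $V\subset\bP^3_\R$ be a very general smooth quartic without real points. Then $X/G$ is a closed
oriented 4-manifold with fundamental group $G$. Hence $\H^1_G(X,\Z/2)=\Z/2$ and
$\H^3_G(X,\Z(1))\cong H_1(G,\Z(1))=0$. By \cite[\S4]{RGB}, $\GBR(X)$ has order~4, so $WR(X)$ is
killed by~4, by Theorem \ref{embed}.

On the other hand, $\Pic(V_\C)$ is generated by $\cO(1)$, so $\Br(\R)$ injects into $\Br(V)$. Thus
$4\langle1\rangle\ne0$ in $W(F)$. Since $4I(F)\subseteq I^3(F)=0$, no element of odd rank in $W(V)$
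is killed by~4. Therefore the surjection $W(V)\to WR(X)$ does not split.
\end{example}

\begin{thebibliography}{BKS\O}

\bibitem[AF]{AF} A. Asok and J. Fasel, Secondary characteristic classes and the Euler class,
arXiv:1307.6831.

\bibitem[At]{At} M. Atiyah, $K$-theory and reality, {\it Quart. J. Math.} 17 (1966).

\bibitem[BW]{BW} P. Balmer and C. Walter, A Gersten--Witt spectral sequence for regular schemes,
{\it Ann. Sci. \'Ec. Norm. Sup.} 35 (2002).

\bibitem[BL]{BL} O. Benoist and S. Lerbet, Separating components of real algebraic varieties by
cohomological invariants, arXiv:2610.18562.

\bibitem[BO]{BO} O. Benoist and J. C. Ottem, Failure of the integral Hodge conjecture for threefolds
of Kodaira dimension zero, {\it Comment. Math. Helv.} 95 (2020).

\bibitem[BWi]{BWi} O. Benoist and O. Wittenberg, On the integral Hodge conjecture for real
varieties, I, {\it Invent. Math.} 222 (2020).

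\bibitem[BKS\O]{BKSO} A. J. Berrick, M. Karoubi, M. Schlichting and P. A. \O stv\ae r, The homotopy
fixed point theorem and the Quillen--Lichtenbaum conjecture in hermitian $K$-theory,
{\it Adv. Math.} 278 (2015).

\bibitem[BMS]{BMS} B. Bhatt, M. Morrow and P. Scholze, Integral $p$-adic Hodge theory,
{\it Publ. Math. IH\'ES} 128 (2018).

\bibitem[BE]{BE} S. Bloch and H. Esnault, The coniveau filtration and non-divisibility for algebraic
cycles, {\it Math. Ann.} 304 (1996).

\bibitem[CP]{CTP} J.-L. Colliot-Th\'el\`ene and R. Parimala, Real components of algebraic varieties
and \'etale cohomology, {\it Invent. Math.} 101 (1990).

\bibitem[CV]{CTV} J.-L. Colliot-Th\'el\`ene and C. Voisin, Cohomologie non ramifi\'ee et conjecture
de Hodge enti\`ere, {\it Duke Math. J.} 161 (2012).

\bibitem[Cox]{Cox} D. Cox, The \'etale homotopy type of varieties over $\R$,
{\it Proc. AMS} 76 (1979).

\bibitem[FKW]{FKW} B. Farb, M. Kisin and J. Wolfson, Essential dimension via prismatic cohomology,
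arXiv:2110.05534.

\bibitem[HO]{HO} J. Heller and K. Ormsby, Galois equivariance and stable motivic homotopy theory,
{\it Trans. AMS} 368 (2016).

\bibitem[HV\O]{HVO} J. Heller, M. Voineagu and P. A. \O stv\ae r, Topological comparison theorems for
Bredon motivic cohomology, {\it Trans. AMS} 371 (2019).

\bibitem[Jac]{Jac} J. Jacobson, Real cohomology and the powers of the fundamental ideal in the Witt
ring, {\it Ann. K-Theory} 2 (2017).

\bibitem[Ka]{Kahn} B. Kahn, Construction de classes de Chern \'equivariantes pour un fibr\'e vectoriel
R\'eel, {\it Comm. Algebra} 15 (1987).

\bibitem[KRS]{KRS} B. Kahn, M. Rost and R. Sujatha, Unramified cohomology of quadrics, I,
{\it Amer. J. Math.} 120 (1998).

\bibitem[KSW]{KSW} M. Karoubi, M. Schlichting and C. Weibel, The Witt group of real algebraic
varieties, {\it J. Topology} 9 (2016).

\bibitem[KW1]{KW03} M. Karoubi and C. Weibel, Algebraic and Real $K$-theory of real varieties,
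{\it Topology} 42 (2003).

\bibitem[KW2]{RGB} M. Karoubi and C. Weibel, The Real graded Brauer group, arXiv:1901.04393.

\bibitem[KW3]{KW} M. Karoubi and C. Weibel, The Witt group of real surfaces, arXiv:1909.01514.

\bibitem[Ko]{Kong} H. J. Kong, The $C_2$-effective spectral sequence for $C_2$-equivariant connective
real $K$-theory, arXiv:2004.00806.

\bibitem[Kr]{Kr} A. Kresch, Hodge-theoretic obstruction to the existence of quaternion algebras,
{\it Bull. London Math. Soc.} 35 (2003).

\bibitem[Le]{Ler} S. Lerbet, Witt groups of smooth real curves and surfaces, arXiv:2608.18599.

\bibitem[OVV]{OVV} D. Orlov, A. Vishik and V. Voevodsky, An exact sequence for $K^M_*/2$ with
applications to quadratic forms, {\it Ann. of Math.} 165 (2007).

\bibitem[R\O]{RO} O. R\"ondigs and P. A. \O stv\ae r, Slices of hermitian $K$-theory and Milnor's
conjecture on quadratic forms, {\it Geom. Topol.} 20 (2016).

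\bibitem[RS\O]{RSO} O. R\"ondigs, M. Spitzweck and P. A. \O stv\ae r, The motivic Hopf map solves the
homotopy limit problem for $K$-theory, {\it Doc. Math.} 23 (2018).

\bibitem[Sche]{Sche} C. Scheiderer, {\it Real and \'etale cohomology}, Lecture Notes in Math. 1588,
Springer, 1994.

\bibitem[Schl]{Schl} M. Schlichting, Hermitian $K$-theory, derived equivalences and Karoubi's
fundamental theorem, {\it J. Pure Appl. Algebra} 221 (2017).

\bibitem[S1]{Sch1} P. Scholze, $p$-adic Hodge theory for rigid-analytic varieties,
{\it Forum Math. Pi} 1 (2013).

\bibitem[S2]{Sch2} P. Scholze, Perfectoid spaces: a survey, in {\it Current Developments in
Mathematics 2012}, International Press, 2013.

\bibitem[To]{Tot} B. Totaro, Non-injectivity of the map from the Witt group of a variety to the Witt
group of its function field, {\it J. Inst. Math. Jussieu} 2 (2003).

\bibitem[Voe]{Voe} V. Voevodsky, Motivic cohomology with $\Z/2$-coefficients,
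{\it Publ. Math. IH\'ES} 98 (2003).

\bibitem[Voi]{Voi} C. Voisin, On integral Hodge classes on uniruled or Calabi--Yau threefolds,
{\it Adv. Stud. Pure Math.} 45 (2006).

\bibitem[Zi]{Zib} M. Zibrowius, Witt groups of curves and surfaces, arXiv:1110.1879.

\end{thebibliography}
\end{document}
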